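\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Or}{\mathcal O}
\newcommand{\MZV}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Mod}{\mathfrak M}
\newcommand{\Modb}{\overline{\mathfrak M}}
\newcommand{\Mb}{\overline M}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title[A Poincar\'e lemma and periods of moduli spaces]{A Poincar\'e lemma for polylogarithms and the periods of moduli spaces $\Modb_{0,n}$}
\author{Claude}
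\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix $\ell\geq 1$ and put $n=\ell+3$. The moduli space $\Mod_{0,n}$ of $n$ distinct marked points on the projective line is an affine variety over $\Q$ of dimension $\ell$. Its compactification $\Modb_{0,n}$ by stable curves is smooth, and the boundary has simple normal crossings. Take two unions $A$, $B$ of boundary components, with no component in common. Goncharov and Manin [G-M] attached a mixed Tate motive to
$$H^\ell(\Modb_{0,n}\setminus A,\ B\setminus A)\ ,$$
and conjectured that its periods can be expressed by the multiple zeta values
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\ldots<k_r}\frac{1}{k_1^{n_1}\cdots k_r^{n_r}}\ ,\qquad n_i\geq 1,\ n_r\geq 2\ .$$
Write $\MZV_k$ for the $\Q$-span of $1$ and of those values whose weight $n_1+\ldots+n_r$ is at most $k$. Giving $2\pi i$ weight one, we set
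$$R_k=\sum_{j=0}^k(2\pi i)^j\MZV_{k-j}\ .$$
The shuffle product gives $\MZV_j\MZV_k\subset\MZV_{j+k}$, and hence $R_jR_k\subset R_{j+k}$. The purpose of this paper is to give a short proof of the following theorem, with which Brown settled the conjecture [Br1, Theorem 1.1 and \S8.5].

\begin{thm}[Brown]\label{main}
Let $\omega$ be a regular algebraic $\ell$-form on $\Modb_{0,n}\setminus A$, defined over $\Q$. Let $\Delta$ be a smooth singular $\ell$-chain in $\Modb_{0,n}(\C)\setminus A$, with rational coefficients, whose boundary lies in $B$. Then
$$\int_\Delta\omega\ \in\ R_\ell\ .$$
\end{thm}

Brown applies Stokes' formula to a global primitive of $\omega$ made of polylogarithms. This primitive is singular along $B$. One has to remove its poles, identify its regularised restriction to each face, and start again in lower dimension.

Our idea is to take primitives only locally. Near every point of $\Modb_{0,n}$, boundary points included, we find polylogarithmic primitives which are \emph{holomorphic} and \emph{vanish on $B$}. They produce no boundary terms. Comparing them on overlaps $\ell$ times, as in Weil's proof of de Rham's theorem [We], turns $\omega$ into a relative cocycle with values in $R_\ell$. The shape of $\Delta$ plays no role.

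\subsection{General overview}
The proof in [Br1] rests on the acyclicity of the bar construction of $\Mod_{0,n}$, on the Knizhnik-Zamolodchikov equation in several variables, and on a Stokes formula for forms with logarithmic singularities on manifolds with corners. It is written out for the cells of $\Mod_{0,n}(\R)$, and general chains are treated by a further argument with residues, sketched in \S8.5 there. Bogner and Brown [B-B] turned this proof into an algorithm, and Tosi [To] has extended it to a class of hyperplane arrangements. Terasoma [Te] had earlier found multiple zeta values in the Taylor coefficients of Selberg integrals. A much deeper explanation of these results is given by [Br3].

For real cells, the most elementary approach we know is the method of hyperlogarithms of Brown [Br2] and Panzer [Pa], which integrates out one variable at a time. Its delicate step is the regularised limit of an iterated integral when singularities run into an endpoint of the path. Banks, Panzer and Pym [B-P-P] define polylogarithms as periods of the fundamental groupoid of the universal curve. On the open moduli spaces they resolve a constant sheaf of multiple zeta values by polylogarithmic forms (compare also [H-M]). They then compute integrals by an asymptotic analysis at the boundary.

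We borrow several things from this work. Our definition of polylogarithms is that of [B-P-P], with rational functions as coefficients. The material of \S3 is classical [LD, Ch, Dr, Go]. Theorem \ref{fib} is a form of Brown's fibration theorem, and the inductions by differentiation and by partial fractions in \S4 are those of [Br2, Pa]. For four marked points, the device of fixing a constant of integration by sending one point to infinity is used in [H-S].

Two things appear to be new. One is the Poincar\'e lemma at boundary points. It replaces regularised restriction to faces, removal of poles, the singular Stokes formula and the residue argument. The other is a proof of the fibration theorem in which no singularity ever approaches the path of integration. The only regularisation that remains is the constant term of an expansion in one variable.

The proof of theorem \ref{main} takes no result from [Br1]. It assumes Knudsen's description of the universal stable curve, the shuffle product and the integral formula for multiple zeta values, and de Rham's theorem for a pair. These are recalled where they are used.

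\subsection{Detailed summary of results}
In section 2 we observe that at every point of $\Modb_{0,n}$, at least one of the maps which forget a marked point is a submersion. Which marked point may be forgotten depends on where we are, so we need a class of functions that can be integrated with respect to any of them.

Section 3 recalls hyperlogarithms in one variable. In section 4 we define polylogarithms in a symmetric way, and show that they are hyperlogarithms with respect to each marked point (theorem \ref{fib}).

In section 5 we integrate along the fibres of the submersion and obtain the Poincar\'e lemma (theorem \ref{poincare}). Theorem \ref{main} follows in a few lines. So do its two companions in [Br1]: integrals over real cells lie in $\MZV_\ell$ (corollary \ref{real}), and the theorem holds for de Rham classes which are not represented by a global form (corollary \ref{all}).

\section{Local coordinates on $\Modb_{0,n}$}

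\subsection{Frames}
Let $S$ be a finite set with $|S|\geq 3$. We write $M_S\subset\Mb_S$ for the complex points of $\Mod_{0,S}\subset\Modb_{0,S}$. We write $\Or_S$ and $\Omega^q_S$ for the regular functions and $q$-forms on $\Mod_{0,S}$ which are defined over $\Q$.

A \emph{frame} of $S$ is an ordered triple $(a,b,c)$ of distinct elements. It determines the coordinate $t$ on the marked line which takes the values $0,1,\infty$ at $a,b,c$. Put $z_s=t(s)$. For $s\neq a,b,c$ the functions $z_s$ are cross-ratios, and they are coordinates on $M_S$. The ring $\Or_S$ is generated by the $(z_r-z_s)^{\pm1}$ with $r,s\neq c$ and $r\neq s$.

Suppose that $|S|\geq 4$, and let $x\in S$. We put $S'=S\setminus\{x\}$, and $\pi:\Mb_S\to\Mb_{S'}$ is the map which forgets $x$. Given a frame $(a,b,c)$ of $S'$, we write $y=z_x$. Since the $z_r-z_s$ are units, partial fractions show that
\begin{equation}\label{pf}
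\Or_S=\sum_{s\in S'\setminus\{c\}}\ \sum_{j\in\Z}\ \Or_{S'}\,(y-z_s)^j\ .
\end{equation}

\subsection{Forgetful maps near the boundary}
We use the following standard facts [Kn]. The \emph{special} points of a stable curve are its marked points and its nodes.
\begin{itemize}
\item The map $\pi$ is the universal stable curve, and is a submersion away from the nodes of its fibres. If $p\in\Mb_S$ represents the curve $C$, the fibre $C'$ through $p$ is obtained from $C$ by forgetting $x$ and contracting the component which becomes unstable, if there is one. The point $p\in C'$ is the image of $x$.
\item The boundary of $\Mb_S$ is the union of the marked sections of $\pi$ and the preimage of the boundary of $\Mb_{S'}$.
\item Cross-ratios extend to morphisms $\Mb_S\to\Pro^1$. A stable curve is a tree of lines, so it retracts onto each of its components. If three out of four points have distinct images under such a retraction, the cross-ratio of the four points is that of their images.
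\end{itemize}

\begin{lem}\label{chart}
Let $|S|\geq 4$ and $p\in\Mb_S$. There exist $x\in S$ and a frame $(a,b,c)$ of $S'$ with the following properties.
\begin{enumerate}
\item The map $(\pi,y)$ identifies a neighbourhood of $p$ with an open set of $\Mb_{S'}\times\C$.
\item Near $p$, the boundary of $\Mb_S$ is the preimage of the boundary of $\Mb_{S'}$, together with $\{y=0\}$ if $y(p)=0$.
\item For all $s\in S'\setminus\{a\}$, we have $z_s(\pi(p))\notin\{0,y(p)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The tree $C$ has a component $E$ with at most one node. By stability, $E$ carries two marked points $x$ and $a$. Forget $x$, and let $E'$ be the component of $C'$ which carries $a$. If $E$ remains stable, then $p$ is a non-special point of $E'=E$. Otherwise $E$ is contracted, and $p$ is the marked point $a$ of $E'$. In neither case is $p$ a node, so $\pi$ is a submersion at $p$.

The retraction $C'\to E'$ maps the marked points onto the special points of $E'$, and only $a$ is mapped to $a$. Choose $b,c$ so that $a,b,c$ have distinct images. Then $y$ restricts to an isomorphism $E'\to\Pro^1$, and $z_s(\pi(p))$ is its value at the image of $s$. This gives (3). In particular $y(p)\neq\infty$, and (1) follows. The only marked section which can pass through $p$ is that of $a$, which gives (2).
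\end{proof}

\section{Hyperlogarithms}

\subsection{Constant terms and primitives}
Let $\C\{t\}$ be the ring of convergent power series, and put
$$\Lambda^+=\C\{t\}[\log t]\ \subset\ \Lambda=\C\{t\}[t^{-1},\log t]\ .$$
For $f\in\Lambda$, let $\CT f$ be the coefficient of $t^0(\log t)^0$, and let $Jf\in\Lambda$ be the primitive of $f$ whose constant term is zero. Thus
\begin{equation}\label{ftc}
J\partial_tf=f-\CT f\ .
\end{equation}
The map $\CT$ is multiplicative on $\Lambda^+$. We have $J(t^{-1}\Lambda^+)\subset\Lambda^+$ and $J\Lambda^+\subset t\Lambda^+$.

Let $N\subset\C$ be a simply connected domain containing $0$, and let $U$ be a complex manifold of parameters. Integration by parts shows that $J$ preserves $\Hol(U\times N)[t^{-1},\log t]$, where $\Hol$ denotes holomorphic functions. Both $J$ and $\CT$ commute with differentiation in the parameters, and with integration over compact sets of parameters.

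\subsection{Connection series}
We work with non-commutative power series in letters $e_s$, $s\in S$, subject to the single relation $\sum e_s=0$. For any $c\in S$, the words in the letters $e_s$, $s\neq c$, form a basis. The coefficient of a word $w$ is said to have \emph{degree} $|w|$, the length of $w$. The $\Q$-span of the coefficients of degree $k$ of a series does not depend on $c$.

Let $\theta$ be the $1$-form on the marked line which has a simple pole of residue $e_s$ at each $s\in S$, and no other poles. In a frame $(a,b,c)$, the equation $dF=\theta F$ reads
\begin{equation}\label{ode}
\partial_tF=\sum_{s\neq c}\frac{e_s}{t-z_s}\,F\ .
\end{equation}
Choose a branch of $\log t$, and define the \emph{hyperlogarithms} by
$$L_\emptyset=1\ ,\qquad L_{e_sw}=J\Big(\frac{L_w}{t-z_s}\Big)\ .$$
Then $F=\sum_wL_w\,w$ solves (\ref{ode}). We call it a \emph{normalised solution at $a$}. The following properties hold by induction on the lengths of the words.
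\begin{enumerate}
\item[(H1)] $L_w$ lies in $\Lambda^+$, and its expansion has coefficients in $\Or_S$. Modulo $t\Lambda^+$ we have $F\equiv\exp(e_a\log t)$.
\item[(H2)] $L_vL_w=L_{v\sha w}$, where $\sha$ is the shuffle product. Indeed, both sides have the same derivative and the same constant term.
\item[(H3)] For $N$ as above, $L_w$ is a polynomial in $\log t$ whose coefficients are holomorphic in $t\in N$ and in the parameters $z_s\in\Pro^1\setminus\overline N$, $s\neq a,c$. These parameters may coincide or be infinite.
\end{enumerate}

Let $F$ and $G$ be normalised solutions at $a$ and $b$. Continue $F$ along a path from a neighbourhood of $a$ to a neighbourhood of $b$, avoiding the marked points. Then $F=G\Phi$, where $\Phi$ is independent of $t$. We call $\Phi$ a \emph{connection series}. It is \emph{local} if $a=b$ and the path stays near $a$. It is an \emph{arc series} if the path follows an \emph{arc}, by which we mean a piecewise smooth embedded path that joins two distinct marked points and meets no others.

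\begin{lem}\label{gen}
Every connection series is a product of local series and arc series. Every local series at $a$ is a product of series $\exp(\lambda e_a)$, where $\lambda$ is a logarithm of $\pm1$ or of a cross-ratio. Each such $\lambda$ is a coefficient of degree one of some local series.
\end{lem}

\begin{proof}
Choose an embedded tree whose vertices are the marked points. Its complement is a disc, so every path is homotopic to a succession of edges and small turns around vertices. Connection series multiply when paths are composed. This proves the first assertion.

Let $t$ and $t'=ut+O(t^2)$ be the coordinates of two frames which begin with $a$, and let $F,F'$ be their normalised solutions. Taking constant terms in $F'=F\Phi$ gives $\Phi=\exp(e_a\log u)$, by (H1). Every branch of $\log u$ occurs. One passes between any two such frames by repeating the moves $(a,b,c)\mapsto(a,c,b)$, for which $u=-1$, and $(a,b,c)\mapsto(a,s,c)$, for which $u=1/z_s$. The functions $1/z_s$, for varying frames, are exactly the cross-ratios.
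\end{proof}

\subsection{Arc series and iterated integrals}
Let $\gamma$ be an arc from $a$ to $b$, and let $c$ be a third marked point. Two arc series of $\gamma$ differ by local factors, so it is enough to study one of them. Take the frames $(a,b,c)$ and $(b,a,c)$, with coordinates $t$ and $1-t$. Bend $\gamma$ near its ends so that it starts and finishes along the segment $[0,1]$, and use real logarithms there. Call the resulting series $\Phi_\gamma=\sum_wI_w\,w$.

For small $\epsilon>0$, the transport of (\ref{ode}) along $\gamma$ from $\epsilon$ to $1-\epsilon$ is
\begin{equation}\label{transport}
T=G(1-\epsilon)\,\Phi_\gamma\,F(\epsilon)^{-1}\ .
\end{equation}
By (H1), the outer factors have coefficients in $\Lambda^+$ as functions of $\epsilon$, and have constant term $1$. Hence $\Phi_\gamma=\CT T$. Computing $T$ by iteration, we obtain
\begin{equation}\label{iter}
I_{e_{s_k}\cdots e_{s_1}}=\CT\int_{\epsilon<\tau_1<\ldots<\tau_k<1-\epsilon}\frac{d\tau_1}{\tau_1-z_{s_1}}\cdots\frac{d\tau_k}{\tau_k-z_{s_k}}\ ,
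\end{equation}
where the inequalities refer to the order along $\gamma$.

\begin{lem}\label{three}
If $|S|=3$, the coefficients of degree $k$ of every connection series lie in $R_k$.
\end{lem}

\begin{proof}
For local series this holds because $\lambda\in\pi i\Z$. Take a tree in $\Pro^1(\R)$ in the proof of lemma \ref{gen}. It then remains to treat $\gamma=[0,1]$, for which $\Phi_\gamma$ is Drinfeld's associator and the result is classical [Dr, Le-M]. We recall the reason. By (\ref{iter}), the $I_w$ satisfy the shuffle relations, $I_{e_a}=I_{e_b}=0$, and
$$I_w=(-1)^r\zeta(n_1,\ldots,n_r)\quad\text{for}\quad w=e_a^{n_r-1}e_b\cdots e_a^{n_1-1}e_b\ ,\quad n_r\geq2\ .$$
These words, together with $e_a$ and $e_b$, generate the graded shuffle algebra over $\Q$.
\end{proof}

\begin{lem}\label{vary}
Let $x\in S\setminus\{a,b,c\}$, and keep $\gamma$ fixed. Then $I_w$ is a holomorphic function of $z_x\in\Pro^1\setminus\gamma$, and it vanishes at $z_x=\infty$ if $w$ contains $e_x$. Its derivative $\partial I_w/\partial z_x$ is a $\Z$-linear combination of terms
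$$\frac{I_v}{z_x-z_s}\ ,\qquad |v|=|w|-1\ ,\quad s\neq x,c\ .$$
\end{lem}

\begin{proof}
Near any given value of $z_x$ outside $\gamma$, and for $\epsilon$ small enough, $T$, $F(\epsilon)$ and $G(1-\epsilon)$ are holomorphic in $z_x$, the last two by (H3). At $z_x=\infty$ the letter $e_x$ disappears from (\ref{ode}), and so from all three. The first assertion now follows from (\ref{transport}).

Let $H$ be the integral in (\ref{iter}), with independent variables $u_1,\ldots,u_k$ in place of $z_{s_1},\ldots,z_{s_k}$. Put $u_0=\epsilon$ and $u_{k+1}=1-\epsilon$. Let $H_i$ be the same integral with the $i$-th form left out, and put $H_0=H_{k+1}=0$. Then we have the well-known formula [Go]
\begin{equation}\label{variation}
dH=\sum_{i=0}^k(H_i-H_{i+1})\,d\log(u_{i+1}-u_i)\ .
\end{equation}
To check the coefficient of $du_i$, use $\partial_{u_i}(\tau_i-u_i)^{-1}=-\partial_{\tau_i}(\tau_i-u_i)^{-1}$, integrate over $\tau_i$, and decompose the two boundary terms into partial fractions.

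Evaluate (\ref{variation}) on the vector field $\sum_{i:\,s_i=x}\partial_{u_i}$. A term survives only if exactly one of $u_i,u_{i+1}$ is moved by this field. We may therefore specialise $u_i=z_{s_i}$. This writes $\partial H/\partial z_x$ as a $\Z$-linear combination of terms $H_j/(z_x-u)$, where $u$ is $\epsilon$, $1-\epsilon$, or some $z_s$ with $s\neq x,c$. Now take constant terms in $\epsilon$.
\end{proof}

\section{The algebra of polylogarithms on $\Mod_{0,n}$}

\subsection{Definitions}
When the marked points move, we can drag the paths and the branches of the logarithms along with them. The coefficients of a connection series are therefore germs of holomorphic functions on $M_S$. They continue along every path in $M_S$, and remain coefficients of a connection series.

\begin{defn}
At each point of $M_S$, let $P_S^k$ be the $\Or_S$-module of germs spanned by the products of coefficients of connection series whose degrees add up to at most $k$. Its elements are the \emph{polylogarithms of weight at most $k$}.
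\end{defn}

Thus $P_S=\bigcup_kP_S^k$ is a filtered algebra with $P^0_S=\Or_S$, and each $P_S^k$ is stable under analytic continuation. If $|S|=3$, then $P_S$ is a ring of numbers which does not depend on the labels, and $P_S^k\subset R_k$ by lemma \ref{three}.

Now let $|S|\geq4$ and $x\in S$. Take a normalised solution $F=\sum L_w\,w$ for $S'$, and continue it along some path to the point $x$. Define
$$Q_x^k=\sum_{|w|\leq k}\Or_S\cdot P_{S'}^{k-|w|}\cdot L_w(y)\ .$$
Another choice of frame, branch or path multiplies $F$ on the right by a connection series for $S'$. Hence $Q_x^k$ \emph{does not depend on these choices}. By (H2), $Q_x=\bigcup_kQ_x^k$ is a filtered algebra.

Setting $e_x=0$ turns equation (\ref{ode}) for $S$ into the one for $S'$. Every connection series for $S'$ is obtained in this way from one for $S$, so $P_{S'}^k\subset P_S^k$. A normalised solution at $x$ becomes, by (H1), the solution whose value at $x$ is $1$. Therefore
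\begin{equation}\label{endpoint}
F(y)=\Phi\big|_{e_x=0}\ ,
\end{equation}
where $\Phi$ is a connection series for $S$ along the chosen path. It follows that $Q_x^k\subset P_S^k$.

\subsection{The fibration theorem}
Fix any frame of $S'$, any branch of $\log y$, and any path from $0$ to $y$. If we continue an element $f$ of $Q_x$ back along this path, it lies in $\Lambda$ as a function of $y$. So $\CT f$ and $Jf$ are defined, the latter being continued forward along the same path.

\begin{lem}\label{prim}
If $f\in Q_x^k$, then $\CT f\in P_{S'}^k$ and $Jf\in Q_x^{k+1}$.
\end{lem}

\begin{proof}
By (\ref{pf}) we may assume that $f=g\,(y-z_s)^jL_w$ with $g\in P_{S'}^{k-|w|}$. The first assertion follows from (H1). For the second it is then enough to find some primitive of $(y-z_s)^jL_w$ in $Q_x^{|w|+1}$, since we can subtract its constant term. If $j=-1$, take $L_{e_sw}$. If $j\neq-1$, integrate by parts and use (\ref{pf}) and induction on $|w|$.
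\end{proof}

\begin{thm}\label{fib}
Let $|S|\geq4$. Then $P_S^k=Q_x^k$ for every $x\in S$ and every $k$.
\end{thm}

\begin{proof}
We use induction on $|S|$. Say that a series \emph{lies in $Q_x$} if, for each $k$, its coefficients of degree $k$ lie in $Q_x^k$. By lemma \ref{gen}, we must show that local series and arc series lie in $Q_x$.

\emph{Step 1: local series.} Let $\lambda$ be as in lemma \ref{gen}. If it is a logarithm of $\pm1$, or of a cross-ratio which does not involve $x$, then $\lambda\in P_{S'}^1$ by the same lemma. A cross-ratio which involves $x$ is equal to $y$ in a suitable frame of $S'$, and then $\lambda=L_{e_a}(y)$ for a suitable branch. In both cases $\lambda\in Q_x^1$.

\emph{Step 2: arcs which do not have $x$ as an endpoint.} Let $\gamma$ go from $a$ to $b$, and choose $c\neq a,b,x$. By step 1, it is enough to show that the coefficient $I_w$ of $\Phi_\gamma$ lies in $Q_x^{|w|}$. We use induction on $|w|$. If $w$ does not contain $e_x$, then $I_w\in P_{S'}^{|w|}$.

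Suppose that $w$ contains $e_x$. An arc does not disconnect the sphere, so we can join $c$ to $x$ by a path which avoids $\gamma$ and the other marked points. Use this path and the frame $(c,b,a)$ of $S'$. Then $y$ is the inverse of the variable $z_x$ of lemma \ref{vary}. That lemma shows that $I_w$ is holomorphic and zero at $y=0$. With the induction hypothesis, it also gives $\partial_yI_w\in Q_x^{|w|-1}$. Hence $I_w=J\partial_yI_w\in Q_x^{|w|}$, by (\ref{ftc}) and lemma \ref{prim}.

\emph{Step 3: the remaining arcs.} Given an arc with endpoint $x$, choose a marked point $x'$ which is not one of its endpoints. By step 2, its arc series lie in $Q_{x'}$. So it is enough to prove that $Q_{x'}\subset Q_x$ as filtered algebras.

We may define $Q_{x'}$ by means of an arc from some $a\neq x$ to $x'$. By (\ref{endpoint}), $Q_{x'}$ is then generated over $\Or_S$ by $P_{S\setminus\{x'\}}$ and by coefficients of an arc series of this arc. That series lies in $Q_x$ by step 2. It remains to treat $P_{S\setminus\{x'\}}$. If $|S|=4$, it is the same ring of numbers as $P_{S'}$. If $|S|>4$, the theorem for $S\setminus\{x'\}$ shows that it is generated by regular functions, by $P_{S\setminus\{x,x'\}}\subset P_{S'}$, and by the values at $x$ of hyperlogarithms for $S\setminus\{x,x'\}$. The latter are also hyperlogarithms for $S'$. In both cases $P^k_{S\setminus\{x'\}}\subset Q^k_x$.
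\end{proof}

\begin{cor}\label{const}
A constant function which belongs to $P_S^k$ lies in $R_k$.
\end{cor}

\begin{proof}
It is its own constant term, so it belongs to $P_{S'}^k$ by theorem \ref{fib} and lemma \ref{prim}. Repeat until three points are left.
\end{proof}

\section{The periods of $\Modb_{0,n}$}

\subsection{Holomorphic primitives}
A holomorphic $q$-form on an open set $U\subset\Mb_S$ has \emph{weight at most $k$} if its germs at the points of $U\cap M_S$ lie in $P_S^k\,\Omega_S^q$. If $U$ is connected then so is $U\cap M_S$, and it suffices to check this at one point. A form \emph{vanishes on $B$} if its pull-back to each irreducible component of $B$ is zero.

\begin{thm}\label{poincare}
Let $B$ be a union of boundary components of $\Mb_S$, let $p\in\Mb_S$, and let $q\geq1$. Let $\omega$ be a closed holomorphic $q$-form near $p$, of weight at most $k$, which vanishes on $B$. Then $\omega=d\eta$ near $p$, where $\eta$ is holomorphic, has weight at most $k+1$, and vanishes on $B$.
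\end{thm}

\begin{proof}
We use induction on $|S|$. If $|S|=3$ there is nothing to prove. Otherwise choose $x$ and a frame as in lemma \ref{chart}. By part (3) of that lemma, there is a bounded simply connected domain $N\subset\C$ which contains $0$ and $y(p)$, and whose closure contains no $z_s(\pi(p))$ with $s\neq a$.

Choose a polydisc $V$ centred at $\pi(p)$, with coordinates $v_i$, in which the boundary of $\Mb_{S'}$ is a union of coordinate hyperplanes. Choose a disc $D\subset N$ centred at $y(p)$. We take them so small that $V\times D$ is a chart on which $\omega$ is defined, that $z_s(V)$ misses $\overline N$ for all $s\in S'\setminus\{a\}$, and that $0\notin D$ unless $y(p)=0$. In this chart $B$ consists of $B'\times D$, for a union $B'$ of boundary components of $\Mb_{S'}$, and possibly also of $V\times\{0\}$ if $y(p)=0$. Let $\widetilde V$ be the universal covering of $V\setminus\{\prod v_i=0\}$.

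Write $\omega=dy\wedge\alpha+\beta$, where $\alpha$ and $\beta$ do not involve $dy$. Fix a base point in $\widetilde V\times(D\setminus\{0\})$, and a branch of $\log y$ there. By theorem \ref{fib}, (\ref{pf}) and (H3), the coefficients of $\alpha$ and $\beta$ continue from this point to elements of
\begin{equation}\label{ring}
\Hol(\widetilde V\times N)[y^{-1},\log y]\ .
\end{equation}
We can therefore form $J\alpha$ and $\beta_0=\CT\beta$, coefficient by coefficient. By lemma \ref{prim}, $J\alpha$ has weight at most $k+1$, and $\beta_0$ is a form on the base of weight at most $k$. Let $d'$ be the differential in the variables $v_i$. Since $\omega$ is closed, $d'\alpha=\partial_y\beta$, and (\ref{ftc}) gives
\begin{equation}\label{homotopy}
d(J\alpha)=dy\wedge\alpha+J\partial_y\beta=\omega-\beta_0\ .
\end{equation}

We claim that $J\alpha$ and $\beta_0$ are holomorphic on $V\times D$ and vanish on $B$. If $y(p)=0$ this is clear, because $J\alpha=\int_0^y\alpha\,dy$ and $\beta_0=\beta|_{y=0}$. Note that $\beta_0=0$ if $B$ contains $V\times\{0\}$.

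Suppose that $y(p)\neq0$. A holomorphic form $\sum f_I\,dv_I$ on $\widetilde V$ comes from a holomorphic form on $V$ which vanishes on $B'$ if and only if each $f_I$ satisfies the following conditions:
\begin{itemize}
\item it takes the same value at any two points with the same image in $V$;
\item its Laurent series has no term with a negative exponent;
\item this series has no term of exponent $0$ in $v_i$, if $\{v_i=0\}\subset B'$ and $i\notin I$.
\end{itemize}
By Cauchy's formula, these conditions are a family of equations $\mu(f_I)=0$, where each $\mu$ is integration against a compactly supported complex measure on $\widetilde V$. Such a $\mu$ maps the ring (\ref{ring}) to $\Hol(N)[y^{-1},\log y]$, and commutes with $J$ and $\CT$. The forms $\alpha$ and $\beta$ satisfy the equations for all $y\in D$, hence identically in $y$, by analytic continuation. Therefore $J\alpha$ and $\beta_0$ satisfy them too. This proves the claim.

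If $\beta_0=0$, take $\eta=J\alpha$. If not, then $B=B'\times D$ in our chart, and $\beta_0$ is closed by (\ref{homotopy}). By induction, $\beta_0=d\eta'$ near $\pi(p)$, where $\eta'$ is holomorphic, has weight at most $k+1$, and vanishes on $B'$. Take $\eta=J\alpha+\pi^*\eta'$.
\end{proof}

\subsection{Proof of the main theorem}
Let $|S|=n$, let $Y=\Mb_S\setminus A$, and let $j:Y\setminus B\to Y$ be the inclusion. For an abelian group $R$, the sheaf $j_!R$ (the constant sheaf extended by zero) has cohomology $H^*(Y,B\cap Y;R)$. Let $\Omega^\bullet_{Y,B}$ be the complex of sheaves of holomorphic forms on $Y$ which vanish on $B$. De Rham's theorem for a normal crossing pair states that this complex resolves $j_!\C$, and that the resulting isomorphism
\begin{equation}\label{derham}
\mathbb H^m(Y,\Omega^\bullet_{Y,B})\cong H^m(Y,B\cap Y;\C)
\end{equation}
sends a closed global form to the class defined by integrating it (see [H-MS]).

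Fix $k\geq0$. Let $\K_k^q\subset\Omega^q_{Y,B}$ be the subsheaf of forms of weight at most $k-q$ whose differential has weight at most $k-q-1$. Here only $0$ has negative weight. These sheaves form a subcomplex $\K_k^\bullet$. It is exact in positive degrees, by theorem \ref{poincare}. Its cohomology sheaf $\mathcal H^0$ in degree zero is contained in $j_!R_k$, by corollary \ref{const}. Hence $\mathbb H^m(Y,\K_k^\bullet)=H^m(Y,\mathcal H^0)$, and the map from this group to (\ref{derham}) factors as
\begin{equation}\label{factor}
\mathbb H^m(Y,\K_k^\bullet)\longrightarrow H^m(Y,B\cap Y;R_k)\longrightarrow H^m(Y,B\cap Y;\C)\ .
\end{equation}

The form $\omega$ of theorem \ref{main} has weight $0$. Being holomorphic of top degree, it is closed and vanishes on $B$. So it is a global section of $\K_\ell^\ell$, and by (\ref{factor}) its class comes from $H^\ell(Y,B\cap Y;R_\ell)$. The value of this class on $\Delta$ therefore lies in $R_\ell$. \qed

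\begin{cor}\label{real}
If $\Delta$ lies in $\Modb_{0,n}(\R)$, then $\int_\Delta\omega\in\MZV_\ell$. In particular, every absolutely convergent integral of a form in $\Omega^\ell_S$ over a connected component of $\Mod_{0,n}(\R)$ lies in $\MZV_\ell$.
\end{cor}

\begin{proof}
The integral is real, and $R_\ell=\MZV_\ell+2\pi i\,\MZV_{\ell-1}$ because $(2\pi i)^2=-24\zeta(2)$. For the second assertion, a component of $\Mod_{0,n}(\R)$ is locally a union of orthants cut out by the boundary. Convergence therefore forces its closure to avoid the polar divisor $A$ of the form. Take for $B$ the union of the other boundary components.
\end{proof}

\subsection{All relative periods}
The algebraic de Rham cohomology of $(Y,B\cap Y)$ is the hypercohomology of the complex of algebraic forms over $\Q$ which vanish on $B$. A \emph{period} is the value, through (\ref{derham}), of one of its classes on a rational homology class.

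\begin{cor}\label{all}
For every $m$, the periods of $H^m(\Modb_{0,n}\setminus A,\ B\setminus A)$ lie in $R_k$, where $k=\min(m,\ell)$.
\end{cor}

\begin{proof}
The cross-ratios embed $\Modb_{0,n}$ as a closed subvariety of a product of projective lines [G-H-P]. Remove either $0$ or $\infty$ from each factor, in all possible ways, and then remove the divisor $A$. This covers $\Modb_{0,n}\setminus A$ by affine open sets over $\Q$, each of which contains $\Mod_{0,n}$. A de Rham class of degree $m$ is represented by a \v{C}ech-de Rham cocycle for this covering. Its components are forms of weight $0$ and of degree at most $k$, and those of degree $k$ are closed. So it is a cocycle with values in $\K_k^\bullet$, and (\ref{factor}) applies.
\end{proof}

\subsection{An example}
On $\Mod_{0,5}$ there are five cross-ratios $u_i$, $i\in\Z/5\Z$, such that $1-u_i=u_{i-1}u_{i+1}$. The region $0\leq u_i\leq1$ is a pentagon $\Delta$, with sides $u_i=0$ and vertices $p_i=\{u_{i-1}=u_{i+1}=0\}$. The form $\omega=d\log u_i\wedge d\log u_{i+1}$ does not depend on $i$. Near $p_i$ it has the primitive
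$$\eta_i=\log(1-u_{i-1}u_{i+1})\,\frac{du_{i+1}}{u_{i+1}}\ ,$$
which is holomorphic and vanishes on both sides through $p_i$. Along the side $u_{i+1}=0$, which joins $p_i$ to $p_{i+2}$, we have
$$\eta_i-\eta_{i+2}=dg_i\ ,\qquad g_i=\Li_2(1-u_{i+2})-\Li_2(u_{i+1})\ ,$$
where $\Li_2(u)=\sum_{m\geq1}u^m/m^2$, and $g_i$ vanishes on that side. Cut $\Delta$ into five pieces by joining an interior point to the five sides. The ordinary Stokes formula shows that $\int_\Delta\omega$ is, up to orientation, the constant $\sum_ig_i$. At a vertex, two of the $u_i$ are $0$ and three are $1$, so this constant is $-\zeta(2)$. Here the cocycle behind (\ref{factor}) is the five-term relation of the dilogarithm.

\section{Bibliography}

\begin{itemize}
\item[{[B-P-P]}] P. Banks, E. Panzer, B. Pym, {\it Multiple zeta values in deformation quantization}, Invent. Math. {\bf 222} (2020), 79-159.

\item[{[B-B]}] C. Bogner, F. Brown, {\it Feynman integrals and iterated integrals on moduli spaces of curves of genus zero}, Commun. Number Theory Phys. {\bf 9} (2015), 189-238.

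\item[{[Br1]}] F. Brown, {\it Multiple zeta values and periods of moduli spaces $\Modb_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 371-489. We follow the numbering of arXiv:math/0606419.

\item[{[Br2]}] F. Brown, {\it The massless higher-loop two-point function}, Comm. Math. Phys. {\bf 287} (2009), 925-958.

\item[{[Br3]}] F. Brown, {\it Mixed Tate motives over $\Z$}, Ann. of Math. {\bf 175} (2012), 949-976.

\item[{[Ch]}] K. T. Chen, {\it Iterated path integrals}, Bull. Amer. Math. Soc. {\bf 83} (1977), 831-879.

\item[{[Dr]}] V. G. Drinfeld, {\it On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline\Q/\Q)$}, Leningrad Math. J. {\bf 2} (1991), 829-860.

\item[{[G-H-P]}] L. Gerritzen, F. Herrlich, M. van der Put, {\it Stable $n$-pointed trees of projective lines}, Indag. Math. {\bf 50} (1988), 131-163.

\item[{[Go]}] A. B. Goncharov, {\it Multiple polylogarithms and mixed Tate motives}, arXiv:math/0103059.

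\item[{[G-M]}] A. B. Goncharov, Yu. I. Manin, {\it Multiple $\zeta$-motives and moduli spaces $\overline{\mathcal M}_{0,n}$}, Compos. Math. {\bf 140} (2004), 1-14.

\item[{[H-M]}] R. Hain, R. MacPherson, {\it Higher logarithms}, Illinois J. Math. {\bf 34} (1990), 392-475.

\item[{[H-S]}] M. Hirose, N. Sato, {\it Iterated integrals on $\Pro^1\setminus\{0,1,\infty,z\}$ and a class of relations among multiple zeta values}, Adv. Math. {\bf 348} (2019), 163-182.

\item[{[H-MS]}] A. Huber, S. M\"uller-Stach, {\it Periods and Nori motives}, Springer (2017).

\item[{[Kn]}] F. F. Knudsen, {\it The projectivity of the moduli space of stable curves II}, Math. Scand. {\bf 52} (1983), 161-199.

\item[{[LD]}] J. A. Lappo-Danilevsky, {\it M\'emoires sur la th\'eorie des syst\`emes des \'equations diff\'erentielles lin\'eaires}, Chelsea (1953).

\item[{[Le-M]}] T. Q. T. Le, J. Murakami, {\it Kontsevich's integral for the Kauffman polynomial}, Nagoya Math. J. {\bf 142} (1996), 39-65.

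\item[{[Pa]}] E. Panzer, {\it Algorithms for the symbolic integration of hyperlogarithms with applications to Feynman integrals}, Comput. Phys. Commun. {\bf 188} (2015), 148-166.

\item[{[Te]}] T. Terasoma, {\it Selberg integrals and multiple zeta values}, Compos. Math. {\bf 133} (2002), 1-24.

\item[{[To]}] R. Tosi, {\it Periods of hyperplane arrangements and multiple polylogarithms}, arXiv:2602.24126 (2026).

\item[{[We]}] A. Weil, {\it Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. {\bf 26} (1952), 119-145.
\end{itemize}

\section{Index of notations}

\noindent
\begin{tabular}{lll}
$\MZV_k$, $R_k$ & Multiple zeta values of weight $\leq k$, without and with $2\pi i$ & \S1\\
$\Or_S$, $\Omega_S^q$ & Regular functions and forms on $\Mod_{0,S}$ over $\Q$ & \S2.1\\
$S'$, $\pi$, $y$ & The set $S\setminus\{x\}$, the forgetful map, a fibre coordinate & \S2.1\\
$\CT$, $J$ & Constant term, and primitive without constant term & \S3.1\\
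$L_w$ & Hyperlogarithms & \S3.2\\
$\Phi_\gamma$, $I_w$ & An arc series and its coefficients & \S3.3\\
$P_S^k$, $Q_x^k$ & Polylogarithms, and their description along the fibres of $\pi$ & \S4.1\\
$\K_k^\bullet$ & The polylogarithmic de Rham complex of $(Y,B\cap Y)$ & \S5.2
\end{tabular}

\end{document}
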